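\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct proof of interpolation of cocompactness]{A direct proof of the interpolation theorem for cocompact imbeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cwikel and Tintarev showed that, in the presence of covariant mollifiers, real and complex interpolation preserve cocompactness of imbeddings. We prove their theorem directly from the definitions of the interpolation norms, using a single affine map. Neither the interpolation theorem for operators nor the multiplicative inequality for interpolation norms is needed. We also observe that the approximation condition on the mollifiers is automatic in the applications to Sobolev and Besov spaces.
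\end{abstract}

\maketitle

\section{Introduction.}

An imbedding which is invariant under a large group, such as the translations of $\mathbb{R}^N$, usually fails to be compact. \emph{Cocompactness} expresses that the action of the group is the only cause of this failure. We recall the terminology of \cite{CT}.

\begin{defn}
Let $\D$ be a group of continuous linear bijections of a Banach space $A$. A sequence $\{u_k\}$ \emph{converges $\D$-weakly} to $u$ in $A$ if $g_k(u_k-u)\rightharpoonup0$ in $A$ for every sequence $\{g_k\}$ in $\D$.
\end{defn}

\begin{defn}
A continuous imbedding $A\subset B$ of Banach spaces is \emph{$\D$-cocompact} if $\D$-weak convergence in $A$ implies norm convergence in $B$ (necessarily to the same limit).
\end{defn}

The model example, due to Lieb \cite{Lieb} and P.-L.~Lions \cite{Lions}, is the subcritical Sobolev imbedding on $\mathbb{R}^N$ with the group of shifts. Many others are surveyed in \cite{Ti}. Cwikel and Tintarev \cite{CT} proved that cocompactness of an imbedding $A_1\subset B_1$ passes to the spaces $X\subset Y$ obtained by real or complex interpolation from couples $(A_0,A_1)$ and $(B_0,B_1)$, provided that there is a suitable family of mollifiers $M_t$.

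Their proof, the only one known to us, is related to the work of Calder\'on \cite{Ca} and Persson \cite{Pe} on compact operators. It splits a $\D$-weakly null sequence as $u_k=M_tu_k+(I-M_t)u_k$ and estimates the two terms in $Y$ by two different results of interpolation theory, namely
\begin{align}
\|b\|_Y&\le c\,\|b\|_{B_0}^{1-\theta}\|b\|_{B_1}^{\theta},\label{eq:mult}\\
\|T\|_{X\to Y}&\le\|T\|_{A_0\to B_0}^{1-\theta}\|T\|_{A_1\to B_1}^{\theta}.\label{eq:op}
\end{align}
The first of these is deduced from the second in an appendix, after a computation of the interpolation norms of the couple $(\mathbb{C},\mathbb{C})$.

The proof given here uses neither inequality. An interpolation norm of $u$ is defined by minimizing over representations of $u$, either as a sum of two elements or as a value of an analytic function. So it is enough to write down a good representation. The affine map
\[
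\Phi(a)=a-M_t(a-u)
\]
has $u$ as a fixed point, and therefore turns each representation of $u$ into another one. When $t$ is small and $u=u_k$ with $k$ large, the new representation is bounded in $B_0$ and small in $B_1$. This proves the theorem.

\begin{rem}
The argument of \cite{CT} is already short. What we remove from it are the two auxiliary inequalities and the two separate estimates in $Y$ that they serve. We keep its opening observation that $M_tu_k\to0$ in $B_1$. The change of variable and the scalar multiplier in Section~\ref{sec:proof} are the standard ones \cite{BL,Ca}. They also underlie \eqref{eq:mult} and \eqref{eq:op}, but here each is used just once. Applying a nonlinear map to a representation is a familiar device of nonlinear interpolation: see Tartar \cite{Ta} for the real method, and Bergh \cite{Be} and Kappeler, Savchuk, Shkalikov and Topalov \cite{KSST} for the complex method. We need no theorem from those papers. Our contribution is the choice of $\Phi$.
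\end{rem}

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:proof} the whole proof of the theorem. Section~\ref{sec:moll}, on which that proof does not depend, discusses the mollifier hypothesis. The interpolation norms are recalled in Appendix~A. Results of \cite{CT} are numbered as in its arXiv version.

\section{Statements of the main results}\label{sec:results}

Throughout, $(A_0,A_1)$ and $(B_0,B_1)$ are Banach couples with continuous imbeddings
\[
A_1\subset A_0,\qquad A_0\subset B_0,\qquad A_1\subset B_1,
\]
and $\D$ is a group of linear operators on $B_0+B_1$ which map each of these four spaces isometrically onto itself.

\begin{defn}\label{def:moll}
Bounded linear operators $M_t:A_0\to A_1$, $0<t<1$, form a \emph{$\D$-covariant mollifier family} if
\begin{enumerate}
\item[(i)] $\sup_t\|M_t\|_{A_j\to A_j}<\infty$ for $j=0,1$;
\item[(ii)] $\|I-M_t\|_{A_1\to B_1}\to0$ as $t\to0$;
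\item[(iii)] for all $g\in\D$ and $t\in(0,1)$ we have $gM_t=M_th_{g,t}$ for some $h_{g,t}\in\D$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 2.3]{CT}}]\label{thm:main}
Suppose that a $\D$-covariant mollifier family exists and that the imbedding $A_1\subset B_1$ is $\D$-cocompact. Then the imbeddings
\[
(A_0,A_1)_{\theta,q}\subset(B_0,B_1)_{\theta,q}
\quad\text{and}\quad
[A_0,A_1]_\theta\subset[B_0,B_1]_\theta
\]
are $\D$-cocompact for all $\theta\in(0,1)$ and $q\in[1,\infty]$.
\end{thm}

Most of the work in applying this theorem in \cite{CT} goes into checking (ii). The following observation makes that work unnecessary.

\begin{prop}\label{prop:auto}
Suppose that $A_1\subset B_1$ is $\D$-cocompact. Let $M_t$ be bounded operators on $A_1$ which commute with $\D$ and satisfy $\|\varphi-M_t^*\varphi\|_{A_1^*}\to0$ as $t\to0$ for each $\varphi\in A_1^*$. Then \textup{(ii)} holds.
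\end{prop}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $X\subset Y$ be either of the two imbeddings, and let $u_k\to0$ $\D$-weakly in $X$. We must show that $\|u_k\|_Y\to0$. Weakly convergent sequences are bounded, and $X\subset A_0+A_1=A_0$ continuously. So we may assume that $\|u_k\|_X<1$ and $\|u_k\|_{A_0}\le1$ for all $k$. By (i), some constant $C\ge1$ bounds the norms of $I$ and of every $I-M_t$ as operators from $A_0$ to $B_0$.

Given $\eps>0$, use (ii) to fix $M=M_t$ with $\|I-M\|_{A_1\to B_1}\le\eps$. Since $M:X\to A_1$ is bounded, (iii) gives $g_kMu_k=Mh_{g_k,t}u_k\rightharpoonup0$ in $A_1$ for every sequence $\{g_k\}$ in $\D$. By cocompactness, $\|Mu_k\|_{B_1}\le\eps$ for all large $k$. Take any such $k$, write $u=u_k$, and put
\[
\Phi(a)=a-M(a-u).
\]
Since $\Phi(a)-u=(I-M)(a-u)$ and $\Phi(a)=(I-M)a+Mu$, we have
\begin{align}
\|\Phi(a)-u\|_{B_0}&\le C\|a-u\|_{A_0}&&\text{for }a\in A_0,\label{eq:zero}\\
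\|\Phi(a)\|_{B_1}&\le\eps\,(\|a\|_{A_1}+1)&&\text{for }a\in A_1.\label{eq:one}
\end{align}

\emph{The complex method.} Choose $f\in\F(A_0,A_1)$ of norm at most $1$ with $f(\theta)=u$, and set
\[
F(z)=\eps^{\theta-z}e^{(z-\theta)^2}\,\Phi(f(z)).
\]
The map $\Phi$ is affine and continuous from $A_j$ to $B_j$, and the scalar factor has modulus at most $\eps^{\theta-x}e^{1-y^2}$ at $z=x+iy$, $0\le x\le1$. Hence $F\in\F(B_0,B_1)$, and $F(\theta)=\Phi(u)=u$. By \eqref{eq:zero} and \eqref{eq:one}, $\|\Phi(f(iy))\|_{B_0}\le3C$ and $\|\Phi(f(1+iy))\|_{B_1}\le2\eps$. Therefore $\|u\|_Y\le\|F\|_\F\le3eC\eps^\theta$.

\emph{The real method.} For $a\in A_1$ and $s>0$, the decomposition $u=(u-\Phi(a))+\Phi(a)$, together with \eqref{eq:zero} and \eqref{eq:one}, gives
\[
K(s/\eps,u;B_0,B_1)\le C\|u-a\|_{A_0}+s\|a\|_{A_1}+s.
\]
The left side is also at most $\|u\|_{B_0}\le C$. Taking the infimum over $a$, we get
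\[
K(s/\eps,u;B_0,B_1)\le C\bigl(K(s,u;A_0,A_1)+\min\{1,s\}\bigr).
\]
Multiply by $s^{-\theta}$ and take norms in $L^q(ds/s)$. The result is $\eps^{-\theta}\|u\|_Y\le C(1+c)$, where $c=\|s^{-\theta}\min\{1,s\}\|_{L^q(ds/s)}<\infty$.

In both cases $\limsup_k\|u_k\|_Y$ is at most $\eps^\theta$ times a constant independent of $\eps$. So it is zero. \qed

\begin{rem}
If one is willing to quote \eqref{eq:op} (see \cite[Theorems 3.1.2 and 4.1.2]{BL}), the two cases merge. The linear map $T(a,\lambda)=a-M(a-\lambda u)$ has norm at most $2C$ from $A_0\oplus_1\mathbb{C}$ to $B_0$, and at most $\eps$ from $A_1\oplus_1\mathbb{C}$ to $B_1$. It sends $(u,1)=(u,0)+(0,1)$, whose interpolation norm is bounded independently of $k$ and $\eps$, to $u$. Hence $\|u\|_Y=O(\eps^\theta)$.
\end{rem}

\section{The mollifier hypothesis and the proof of Proposition \ref{prop:auto}}\label{sec:moll}

We adapt the standard argument that a compact operator turns strong convergence into norm convergence. Take any $t_k\to0$ and any $a_k$ in the unit ball of $A_1$, and put $v_k=(I-M_{t_k})a_k$. For $g_k\in\D$ and $\varphi\in A_1^*$,
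\[
|\varphi(g_kv_k)|=|(\varphi-M_{t_k}^*\varphi)(g_ka_k)|\le\|\varphi-M_{t_k}^*\varphi\|_{A_1^*}\to0 .
\]
Thus $v_k\to0$ $\D$-weakly in $A_1$, and so $\|v_k\|_{B_1}\to0$. Since $t_k$ and $a_k$ were arbitrary, this is (ii). \qed

\medskip

For example, let $A_1=W^{m,p}(\mathbb{R}^N)$ with $m>0$ and $1<p<\infty$, let $\D$ be the lattice shifts, and let $M_t$ be convolution with a standard approximate identity. The isomorphism $(I-\Delta)^{m/2}:A_1\to L^p$ commutes with $M_t$. So the condition on $M_t^*$ reduces to the strong convergence of the reflected approximate identity on $L^{p'}$. Consequently the approximation statements in Lemmas~4.1 and~5.1 of \cite{CT} follow at once from the cocompactness of the corresponding imbeddings, which is already available where those lemmas are used.

\begin{rem}
Remark~1.7 of \cite{CT} raises the question whether the mollifier hypothesis can be omitted. For general Banach spaces it cannot. Let $A_0=B_0=\ell^2(\mathbb{Z})$ and $A_1=B_1=\ell^1(\mathbb{Z})$, and let $\D$ be the shifts. Weakly null sequences in $\ell^1$ are norm null by Schur's theorem, so $A_1\subset B_1$ is cocompact. For $1/p=(1+\theta)/2$, both $[\ell^2,\ell^1]_\theta$ and $(\ell^2,\ell^1)_{\theta,p}$ equal $\ell^p$ (see \cite[Chapter~5]{BL}). But the identity of $\ell^p$ is not cocompact, because the unit vectors $k^{-1/p}\chi_{\{1,\dots,k\}}$ tend to zero $\D$-weakly, as noted in \cite{Ti}. This example says nothing about reflexive spaces.
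\end{rem}

\section*{Appendix A: The interpolation norms}

Let $(A_0,A_1)$ be a Banach couple, $0<\theta<1$ and $1\le q\le\infty$. For $u\in A_0+A_1$ and $s>0$ put
\[
K(s,u;A_0,A_1)=\inf\{\|a_0\|_{A_0}+s\|a_1\|_{A_1}:\ u=a_0+a_1\}.
\]
The space $(A_0,A_1)_{\theta,q}$ consists of those $u$ for which the norm
\[
\|s^{-\theta}K(s,u;A_0,A_1)\|_{L^q((0,\infty),\,ds/s)}
\]
is finite.

For complex spaces, $\F(A_0,A_1)$ consists of the bounded continuous functions $f$ from the strip $0\le\operatorname{Re}z\le1$ to $A_0+A_1$ which are analytic in its interior and such that, for $j=0,1$, the function $y\mapsto f(j+iy)$ is continuous into $A_j$ and vanishes at infinity there. Its norm is $\|f\|_\F=\max_j\sup_y\|f(j+iy)\|_{A_j}$. The space $[A_0,A_1]_\theta$ consists of the values $u=f(\theta)$, with norm $\inf\{\|f\|_\F:f(\theta)=u\}$.

Both constructions give Banach spaces which are continuously imbedded in $A_0+A_1$ \cite[Chapters 3 and 4]{BL}. This is the only fact about them that the proof of Theorem~\ref{thm:main} quotes. In the setting of Section~\ref{sec:results}, the continuity of $X\subset Y$ and the isometric action of $\D$ on $X$ are immediate from the definitions: the imbeddings $A_j\subset B_j$ increase $K$ and $\|\cdot\|_\F$ by at most a constant factor, and each $g\in\D$ preserves them.

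\end{document}
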